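\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\DeclareMathOperator{\Tmf}{Tmf}
\DeclareMathOperator{\tmf}{tmf}
\DeclareMathOperator{\TMF}{TMF}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\KU}{KU}
\DeclareMathOperator{\MU}{MU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\numberwithin{equation}{section}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
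\newtheorem{mydef}[equation]{Definition}

\begin{document}
\title{Constructing and classifying integral Adams operations on\\ dualisable topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every integer $k$ and every space $X$ we construct an Adams operation $\psi^k$ on $\Tmf^0(X)$, with no prime inverted. These operations are natural ring homomorphisms, satisfy $\psi^k\psi^\ell=\psi^{k\ell}$, lift the classical operations on real $K$-theory, and agree with Davies' stable operations once $k$ is inverted. We show that they come from maps of spectra only for $k=\pm1$, and that every natural ring endomorphism of $\Tmf^0$ agrees rationally with one of them.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

Davies \cite{Dav21} constructs a multiplicative Adams operation $\psi^k$ on $\Tmf[\frac1k]$ for each nonzero integer $k$. We remove the need to invert $k$ on the cohomology of spaces (Theorem~\ref{A}). The new content lies at the primes $p$ dividing $k$. There we write $\psi^p$ as a $K(2)$-local power operation, prove that it is multiplicative, and extend it from the supersingular locus to the compactified moduli stack of elliptic curves (Theorem~\ref{B}). We then show that these operations cannot be made stable, and that rationally there are no others (Theorem~\ref{C}).

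\subsection*{Motivation}

Topological $K$-theory carries Adams operations of two kinds. The stable operation $\psi^k$ is an endomorphism of the spectrum $\KU[\frac1k]$. The original, unstable operation is an endomorphism of the ring $\KU^0(X)$ itself. Only the second sees anything at the primes dividing $k$. This matters in applications: the $K$-theoretic solution of the Hopf invariant one problem is a $2$-primary argument about $\psi^2$.

On an elliptic cohomology theory, $\psi^k$ should be induced by multiplication by $k$ on the elliptic curve. If $k$ is invertible, this is an automorphism of the formal group, and the construction of \cite{Dav21} starts from Lurie's realisation theorem for $p$-divisible groups. If $p$ divides $k$, it is only an isogeny and that theorem does not apply. For complex oriented theories one can instead argue with torsion-free universal examples. For $\Tmf$ two difficulties remain. The torsion at $2$ and $3$ means that an identity between operations cannot simply be read off from formal groups. Moreover, an operation given separately on two pieces of the moduli stack need not determine an operation on $\Tmf^0(X)$, because of the boundary map in the Mayer--Vietoris sequence.

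\subsection*{Main results}

\begin{theoremalph}\label{A}
For every integer $k$ there is a ring homomorphism
\[\psi^k\colon \Tmf^0(X)\to\Tmf^0(X),\]
natural in the space $X$, with the following properties.
\begin{enumerate}
\item $\psi^{1}=\psi^{-1}=\mathrm{id}$ and $\psi^k\psi^\ell=\psi^{k\ell}$ for all $k,\ell\in\Z$.
\item If $x$ has $q$-expansion $\sum a_nq^n\in\KO^0(X)\ps{q}$, then $\psi^k(x)$ has $q$-expansion $\sum\psi^k(a_n)q^n$, where $\psi^k(a_n)$ is the classical Adams operation.
\item For $k\neq0$, the map $\Tmf^0(X)\to\Tmf[\frac1k]^0(X)$ intertwines $\psi^k$ with the stable operation of \cite[Th.A]{Dav21}.
\end{enumerate}
\end{theoremalph}

By suspension, $\psi^k$ acts on $\Tmf^{-n}(X)$ for all $n\geq0$. The identities above are identities of cohomology operations; we make no claim about higher coherences.

Theorem~\ref{A} is assembled from a $p$-complete statement. Let $A=(\Z/p)^2$. For a $K(2)$-local $\E_\infty$-ring $B$, write $P_A\colon\pi_0B\to B^0(BA)$ for the power operation of the regular $A$-set, and $\int_A\colon B^0(BA)\to\pi_0B$ for the $K(2)$-local transfer to a point. In the Burnside ring of $A$, let
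\[e_2=p-\sum_{|H|=p}[A/H]+[A/1].\]

\begin{theoremalph}\label{B}
Let $p$ be any prime and $X$ a finite complex.
\begin{enumerate}
\item The map $\Tmf_p^0(X)\to(L_{K(2)}\Tmf)^0(X)$ is injective.
\item For every $K(2)$-local $\E_\infty$-$\Tmf$-algebra $B$, the formula
\[\Psi(x)=\frac{1}{(p-1)(p^2-1)}\int_A e_2\,P_A(x)\]
defines a ring endomorphism of $\pi_0B$.
\item For $B=(L_{K(2)}\Tmf)^X$, the operation $\Psi$ preserves the subring $\Tmf_p^0(X)$. On $q$-expansions it acts by $\sum a_nq^n\mapsto\sum\psi^p(a_n)q^n$.
\end{enumerate}
\end{theoremalph}

Part 1 removes the gluing difficulty. It concerns spaces only, and fails for spectra such as $S^{-21}$. Part 2 is reduced to a single relation in the Burnside ring of $(\Z/p)^3$. At the prime $2$ this relation follows from the gap in $\pi_*\Tmf$, which is just long enough.

The last theorem calculates the operations rationally and shows in what sense Theorem~\ref{A} is optimal.

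\begin{theoremalph}\label{C}
For a finite complex $X$, the operation $\psi^k$ acts as $k^n$ on the summand $H^{2n}(X;\pi_{2n}\tmf\otimes\Q)$ of $\Tmf^0(X)\otimes\Q$. Moreover:
\begin{enumerate}
\item If a prime $p$ divides $k$, then no map of spectra $\tmf\to\tmf_p$ is multiplication by $k^n$ on $\pi_{2n}\otimes\Q$ for all $n\geq0$. In particular, $\psi^k$ is an infinite loop map only for $k=\pm1$.
\item For every natural ring endomorphism $\phi$ of $\Tmf^0(-)$ there is a unique $k\geq0$ such that $\phi=\psi^k$ on $\Tmf^0(X)\otimes\Q$ for all finite complexes $X$.
\end{enumerate}
\end{theoremalph}

Part 2 is only a rational classification. We do not know whether a natural ring endomorphism can differ from some $\psi^k$ by a torsion operation.

\subsection*{Outline}

\begin{itemize}
\item In \S\ref{s:con} we prove Theorems~\ref{A} and~\ref{B}. Background is collected in \S\ref{s:back}, and the injectivity statement is proved in \S\ref{s:inj}. We establish the Burnside relation in \S\ref{s:burn} and deduce that $\Psi$ is a ring map in \S\ref{s:pow}. In \S\ref{s:B} we extend $\Psi$ over the ordinary locus, and in \S\ref{s:A} we assemble the primes.
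\item In \S\ref{s:calc} we prove Theorem~\ref{C}, using congruences between modular forms.
\end{itemize}

\subsection*{Past and future work}

Stable operations on elliptic cohomology with $6$ inverted go back to Baker \cite{Bak}. The stable operations on $\Tmf$ are due to Davies \cite{Dav21}, and we use them at the primes not dividing $k$. Their composition law away from $2$ is studied in \cite{Dav23}, and a spectral construction of the $q$-expansion map is given in \cite{DL}.

Integral unstable Adams operations are known for complex oriented theories. They were constructed by Wilson for cobordism \cite[Th.11.53]{Wil82}, and by Ando for Morava $E$-theory and complex oriented elliptic cohomology \cite{And95,And00}. Extracting $\psi^p$ from a power operation is an idea of Atiyah \cite{Ati}, and on $E$-theory our $\Psi$ is the operation that Ando attaches to the subgroup of $p$-torsion points. Formulas involving $K(n)$-local transfers appear in \cite{Gan,Rez,CSY}, and the height one analogue of Theorem~\ref{B}(2) is due to Hopkins \cite{Hop}. The elements $e_n$ below are multiples of the usual Burnside idempotents \cite{Glu}; their characters vanish at heights below $n$, as in \cite{Szy}. A stable Atkin operator on $L_{K(1)}\tmf$ appears in \cite{AHR}. Theorem~\ref{B}(1) is modelled on Wilson's splitting theorem \cite{Wil75}. The essential inputs at the prime $2$ are theorems of Chua \cite{Chu} and Hill--Meier \cite{HM}.

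Besides the torsion question above, it remains to calculate $\psi^p$ on the $p$-torsion of $\pi_*\tmf$.

\subsection*{Conventions}

Cohomology is unreduced. We write $\otimes$ for the smash product, $W_p$ for the $p$-completion of a spectrum $W$, and $W^X$ for the function spectrum, so that $W^0(X)=\pi_0W^X$. As $\tmf=\tau_{\geq0}\Tmf$, we have $\Tmf^0(X)=\tmf^0(X)$ for every space $X$. We set $0^0=1$.

\section{Constructions}\label{s:con}

The plan is to define $\psi^p$ on $L_{K(2)}\Tmf$, to identify it on the overlap with the ordinary locus as Frobenius followed by Atkin's operator, and to glue. A prime $p$ is fixed until \S\ref{s:A}.

\subsection{Chromatic background}\label{s:back}

Write
\[T=\Tmf_p,\quad R=L_{K(2)}\Tmf,\quad T_1=L_{K(1)}\Tmf=L_{K(1)}\tmf,\quad R_1=L_{K(1)}R.\]
By \cite[\S8]{Beh} and \cite[Df.5.10]{HL} there are Cartesian squares of $\E_\infty$-rings
\begin{equation}\label{squares}
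\begin{tikzcd}
T\ar[r]\ar[d]&T_1\ar[d]&&T\ar[r]\ar[d]&{\KO\ps{q}_p}\ar[d]\\
R\ar[r]&R_1&&\TMF_p\ar[r]&{\KO\ls{q}_p.}
\end{tikzcd}
\end{equation}
The map $T\to\KO\ps{q}_p$ is the $q$-expansion, and it factors through $T_1$. Let $Q$ be the cofibre of $T_1\to R_1$, and let $Q_c$ be the cofibre of $T\to\TMF_p$. The second square identifies $Q_c$ with the $p$-completion of $\bigoplus_{m\geq1}\KO\cdot q^{-m}$. Put $N=3$ if $p=2$ and $N=4$ otherwise, and let $\GG=\GL_2(\Z/N)$.

We use the following standard facts.

\begin{enumerate}
\item[(F1)] The groups $\pi_n\Tmf$ are finitely generated and vanish for $-20\leq n\leq-1$. Rationally $\pi_*\tmf$ is $\Q[c_4,c_6]$. Each $\pi_n\TMF$ is finitely generated over $\pi_0\TMF=\Z[j]$, and $\pi_{-24}\TMF$ has no $2$-torsion. See \cite{Kon,BR}.

\item[(F2)] Let $h\in\Z[j]$ be a monic lift of the supersingular polynomial. Then $R=\TMF^\wedge_{(p,h)}$ and $L_{K(1)}\TMF=\TMF[h^{-1}]_p$. By (F1), the homology of a finite spectrum with coefficients in $\TMF_p$, $R$ or $L_{K(1)}\TMF$ is therefore obtained from its $\TMF$-homology by flat base change. In particular $\pi_0R$ and $\pi_0R_1$ are torsion-free.

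\item[(F3)] For odd $p$, the group $\pi_{2n}T_1$ consists of the sections of $\omega^n$ over the ordinary locus, cusp included. The ring $\pi_*T_1$ is torsion-free and concentrated in degrees divisible by $4$. For $p=2$ we have $\pi_*T_1=\KO_*\otimes\Z[j^{-1}]^\wedge_2$. In both cases $\pi_*R_1$ is obtained by restricting to the punctured formal neighbourhoods of the supersingular points.

Let $\KK=L_{K(1)}(\KO\otimes\tmf)$. Then $\pi_*\KK=\KO_*\otimes\V$, where $\V=\pi_0L_{K(1)}(\KU\otimes\tmf)$ is Katz's torsion-free ring of $p$-adic modular functions. The Igusa tower modulo $\pm1$ exhibits $\pi_*\KK$ as the $p$-completion of an increasing union of finite Galois extensions of $\pi_*T_1$. See \cite[\S\S5--7]{Beh} and \cite{Lau}.

\item[(F4)] The spectrum $E=L_{K(2)}\TMF(N)$ is a finite product of Lubin--Tate spectra, and $R=E^{h\GG}$. The unit $R\to E$ followed by the transfer is multiplication by $|\GG|$. We write $\EE$ for the universal elliptic curve over $\pi_0E$.
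\end{enumerate}

Call a $K(1)$-local $\KO$-module \emph{pro-free} if it is the $p$-completion of a sum of copies of $\KO$. Equivalently, its homotopy is $\KO_*\otimes M$ for a torsion-free $p$-complete group $M$.

\begin{lemma}\label{l:K1}
\begin{enumerate}
\item The map of spectra $T_1\to R_1$ has a retraction.
\item Let $W$ be $Q$ or $\KO\ps{q}_p$. A map of spectra $T_1\to W$ is null if its restriction to $\tmf$ is zero on rational homotopy groups.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite Galois extension of rings is injective with projective cokernel. By (F3), the cofibre of $T_1\to\KK$ is therefore the completion of a projective $T_1$-module, and $T_1\to\KK$ has a $T_1$-linear retraction. Hence each of $W=T_1,R_1,Q$ is a retract of
\[W'=L_{K(1)}(\KO\otimes W)=L_{K(1)}(\KK\otimes_{T_1}W),\]
and $\pi_*W'$ is the completion of $\pi_*\KK\otimes_{\pi_*T_1}\pi_*W$.

The ordinary locus is irreducible modulo $p$, so $\pi_{4n}T_1\to\pi_{4n}R_1$ is injective modulo $p$. It follows that $T_1'\to R_1'\to Q'$ is a cofibre sequence of pro-free modules which is short exact on homotopy groups. It therefore splits, and the composite $R_1\to R_1'\to T_1'\to T_1$ proves part 1.

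For part 2 we may replace $Q$ by $Q'$, and so assume that $W$ is pro-free. A map $g\colon\tmf\to W$ extends to a $\KO$-linear map $\KK\to W$. As $\KK$ is pro-free, this is null if the induced map $\V\to\pi_0W$ is zero. The groups $\MU_*\tmf$ are concentrated in even degrees \cite{Mat}, hence so are the groups $\KU_*\tmf$. Thus the image of $\KU_0\tmf$ in $\V$ is dense. The map $\KU_0\tmf\to\pi_0(\KU\otimes_{\KO}W)=\pi_0W$ is rationally determined by $\pi_*g\otimes\Q$, and its target is torsion-free. So it vanishes if $\pi_*g\otimes\Q$ does.
\end{proof}

\subsection{Detection on the supersingular locus}\label{s:inj}

We first show that the cohomology of a space loses nothing when the cusp is removed.

\begin{prop}\label{p:cusp}
For a finite complex $X$, the map $T^0(X)\to\TMF_p^0(X)$ is injective.
\end{prop}

\begin{proof}
The kernel is the image of the boundary map $Q_c^{-1}(X)\to T^0(X)$. Replacing $X$ by $\Sigma(X_+)$, it suffices to show that $\partial\colon Q_c^0(X)\to T^1(X)$ vanishes for every connected finite complex $X$.

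The target is a finitely generated $\Z_p$-module, and the classes $q^{-m}\xi$ with $\xi\in\KO^0(X)$ span a $p$-adically dense subgroup of the source. For $\xi=1$, the class $\partial(q^{-m})$ comes from $\pi_{-1}T=0$. By naturality we may therefore assume that $X$ is a real Grassmannian and that $\xi$ is the tautological bundle minus its rank.

Let $\Gamma_1\leq\GG$ be the stabiliser of a point of order $N$, and let $\Gamma_0=\pm\Gamma_1$. The second square of \eqref{squares} is obtained from a square of sheaves on the log-\'etale site \cite[\S5]{HL}. Evaluating at full level $N$ gives a $\GG$-equivariant cofibre sequence. Its homotopy fixed points for $\Gamma\leq\GG$ form the corresponding sequence at level $\Gamma$, which we write as
\[T(\Gamma)\to\TMF(\Gamma)_p\to Q_c(\Gamma).\]

The points $q^{\pm1/N}$ of the Tate curve define a cusp at level $\Gamma_1$. At this cusp the Tate sheaf takes the value $\KU\ps{q^{1/N}}_p$. The group $C_2=\Gamma_0/\Gamma_1$ acts on it by complex conjugation, because inversion exchanges the two points. The inclusion of this factor, multiplied by $q^{-m}$, gives a $C_2$-equivariant map $i\colon\KU\to Q_c(\Gamma_1)$. On fixed points we obtain $i\colon\KO\to Q_c(\Gamma_0)$.

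The transfer $Q_c(\Gamma_0)\to Q_c$ is induced by a $\KO\ls{q}_p$-linear map, which sends the idempotent of our cusp to its degree $N$. So the transfer of $i(\xi)$ is $Nq^{-m}\xi$. Transfers commute with $\partial$ and $N$ is a $p$-adic unit. It is thus enough to show that $\partial i(\xi)=0$ in $T(\Gamma_0)^1(X)$.

Now $X$ is the fixed locus of a complex Grassmannian $\Gr$ under conjugation, and $\xi$ is the restriction of a reduced Real $K$-theory class on $\Gr$. Hence $\partial i(\xi)$ is restricted from the reduced Borel $C_2$-equivariant group $\widetilde{T(\Gamma_1)}{}^1_{C_2}(\Gr)$. Let $\rho$ be the real regular representation of $C_2$. The Schubert cells filter $\Gr$ with quotients $S^{n\rho}$, so this group vanishes provided that
\[\pi^{C_2}_{n\rho-1}T(\Gamma_1)=0\qquad\text{for all }n\geq1.\]
For $p=2$ this is the theorem of Hill--Meier that the equivariant connective cover $\tmf_1(3)$ of the cofree $C_2$-spectrum $\Tmf_1(3)$ is strongly even \cite[\S4]{HM}. For odd $p$ the group is a summand of $\pi_{2n-1}\Tmf_1(4)_p$. This is the completion of $H^1(\overline{\mathcal M}_1(4),\omega^n)$, which vanishes because $\overline{\mathcal M}_1(4)$ is the weighted projective line $\mathcal P(1,2)$ with $\omega=\mathcal O(1)$.
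\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
Suppose that $x\in T^0(X)$ vanishes in $R^0(X)$. It then vanishes in $R_1^0(X)$, hence in $T_1^0(X)$ by Lemma~\ref{l:K1}(1), and hence in $(L_{K(1)}\TMF)^0(X)$. The map
\[\Z[j]^\wedge_p\to\Z[j]^\wedge_{(p,h)}\times\Z[j,h^{-1}]^\wedge_p\]
is faithfully flat, so (F2) shows that $x$ vanishes in $\TMF_p^0(X)$. By Proposition~\ref{p:cusp}, $x=0$.
\end{proof}

\subsection{A relation in the Burnside ring}\label{s:burn}

Let $B$ be a $K(n)$-local $\E_\infty$-ring. A homomorphism $f\colon H\to G$ of finite groups induces a $B^{BG}$-linear pushforward $f_!\colon B^{BH}\to B^{BG}$. It is functorial in $f$, natural in $B$, satisfies base change, and equals the usual transfer if $f$ is injective \cite[\S3]{CSY}. We write $\int_H$ for the pushforward to the trivial group. The $K(n)$-localisation of $BG_+$ is dualisable and self-dual \cite{Str}, so $B^{BG}$ is a self-dual $B$-module and satisfies the K\"unneth formula.

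Sending $[G/H]$ to the transfer of $1$ from $H$ defines a ring map from the Burnside ring of $G$ to $B^0(BG)$. It is compatible with induction and with pullback along homomorphisms. Recall that an element $b$ of the Burnside ring is determined by its \emph{marks} $m_H(b)$, the virtual numbers of $H$-fixed points.

Let $G$ be an elementary abelian $p$-group. Then $E^0(BG)$ is the torsion-free ring of functions on the finite flat scheme $\Hom(G^\vee,\EE)$. Over a geometric point of characteristic zero, a basis of $\EE[p]$ identifies the points of this scheme with the homomorphisms $\alpha\colon\Z^2\to G$. By \cite{HKR,Str},
\begin{equation}\label{char}
b(\alpha)=m_{\mathrm{im}(\alpha)}(b),\qquad\int_Gf=\frac1{|G|}\sum_\alpha f(\alpha).
\end{equation}
The same formulas hold for $\KU_p$ with $\Z$ in place of $\Z^2$.

\begin{mydef}
Let $A_n=(\Z/p)^n$, and write $C=A_1$ and $A=A_2$. If $H\leq A_n$ has index $p^{r}$, put $r(H)=r$. Define
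\[e_n=\sum_{H\leq A_n}(-1)^{r(H)}\,p^{(r(H)-1)(r(H)-2)/2}\,[A_n/H].\]
\end{mydef}

The M\"obius function of the subgroup lattice is $(-1)^rp^{r(r-1)/2}$. Hence $e_n$ has mark $p$ at $A_n$ and mark $0$ at every proper subgroup. In particular $e_n$ is invariant under automorphisms and restricts to zero on proper subgroups. We have $e_1=p-[C/1]$, and $e_2$ is the element of the introduction.

\begin{prop}\label{p:e3}
The image of $e_3$ in $R^0(BA_3)$ is zero.
\end{prop}

\begin{proof}
By \eqref{char}, $e_3$ vanishes in $E^0(BA_3)$. By (F4), its image in $R^0(BA_3)$ is killed by $|\GG|$. This finishes the proof for $p\geq5$. In general, $e_3$ lies in the summand $R^0(B\Sigma_p^3)$ of invariants under $(\F_p^\times)^3$. We show that this summand is torsion-free for $p=3$ and $p=2$.

\paragraph{(For $p=3$)}
Here $R=E_2^{hG_{24}}$, where $E_2$ is Lubin--Tate theory over $\F_9$ and $G_{24}$ has Sylow $3$-subgroup $\langle g\rangle$ of order $3$. Consider the elements $1$ and $[C/1]$ of $R^0(B\Sigma_3)$, and the two functionals given by restriction to a point and by $\int_C$. By \eqref{char} they pair to the invertible matrix $\left(\begin{smallmatrix}1&3\\3&1\end{smallmatrix}\right)$. So $R^{B\Sigma_3}\simeq R\oplus R\oplus S$ for some $R$-module $S$. Correspondingly, $E_2^0(B\Sigma_3)$ is the sum of two copies of $\pi_0E_2$ and a free module $M$ of rank $3$.

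Choose a coordinate $z$ with $[-1](z)=-z$. Modulo the maximal ideal $\mathfrak m$, the ring $E_2^0(B\Sigma_3)$ is the even part of $\F_9[z]/z^9$. In the endomorphism ring of the formal group we have $(g-1)^2=-3g$. Hence $g-1$ has height one, and $g(z)=z+az^3+\cdots$ with $a\neq0$. The operator $(g^*-1)^2$ therefore sends $z^2$ to $8a^2z^6+\cdots\neq0$. It follows that $M/\mathfrak m$ is free of rank one over $\F_9[\langle g\rangle]$.

By Nakayama's lemma, $M$ has a basis forming a free $\langle g\rangle$-orbit. So for $i\geq1$ the modules $M^{\otimes i}\otimes\pi_*E_2$ are induced, and have no higher cohomology for $\langle g\rangle$ or for $G_{24}$. The homotopy fixed point spectral sequence now shows that $\pi_0S^{\otimes i}$ is torsion-free for $i\geq1$. Since $\pi_0R$ is also torsion-free, so is $R^0(B\Sigma_3^3)$.

\paragraph{(For $p=2$)}
Let $\TMF^{C_2}$ be the ring of functions on the $2$-torsion of the universal oriented elliptic curve. The main theorem of Chua \cite{Chu} is a $2$-local equivalence of $\TMF$-modules
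\[\TMF^{C_2}\simeq\TMF\oplus\TMF\oplus(\TMF\otimes DL),\qquad L=S^1\cup_2e^2\cup_\eta e^4\cup_\nu e^8,\]
where $DL$ is the Spanier--Whitehead dual of $L$. As $\EE[2]$ is connected, $E\otimes_{\TMF}\TMF^{C_2}\simeq E^{BC}$. Taking $\GG$-fixed points gives $R\otimes_{\TMF}\TMF^{C_2}\simeq R^{BC}$. By self-duality,
\[R^{BC}\simeq R\oplus R\oplus(R\otimes L).\]
By the K\"unneth formula and (F2), it suffices to show that $\pi_0(\TMF_2\otimes L^{\otimes n})$ is torsion-free for $1\leq n\leq3$.

The $4$-skeleton $L'$ of $L$ is the dual question mark complex, up to a shift. It is $K(1)$-locally invertible and rationally $S^4$, so $\KO_2\otimes L'\simeq\Sigma^{4i}\KO_2$ for some $i$. As $\pi_7\Sigma^{4i}\KO_2=0$, the top cell of $\KO_2\otimes L$ splits off. Thus $\KO_2\otimes L^{\otimes n}$ is a sum of shifts of $\KO_2$ by multiples of $4$, and $\pi_0(Q_c\otimes L^{\otimes n})$ is torsion-free.

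If $Z$ is a finite spectrum with cells in dimensions $1$ to $20$, then $\pi_0(T\otimes Z)=0$ by (F1). Hence
\begin{equation}\label{gap}
\pi_0(\TMF_2\otimes Z)\to\pi_0(Q_c\otimes Z)\quad\text{is injective.}
\end{equation}
This settles $n=1,2$. For $n=3$, let $Z$ be the $20$-skeleton of $L^{\otimes3}$, so that $L^{\otimes3}/Z=S^{24}$. Let $x\in\pi_0(\TMF_2\otimes L^{\otimes3})$ be torsion. Since $\pi_{-24}\TMF_2$ is torsion-free, $x$ lifts to some $y\in\pi_0(\TMF_2\otimes Z)$. The top cell splits off after tensoring with $\KO_2$, so $\pi_0(Q_c\otimes Z)$ injects into the torsion-free group $\pi_0(Q_c\otimes L^{\otimes3})$. There $y$ has the same image as $x$, which is zero. By \eqref{gap}, $y=0$.
\end{proof}

\subsection{Constructions using power operations}\label{s:pow}

Let $B$ be a $K(2)$-local $\E_\infty$-$R$-algebra. Put $w=(p-1)(p^2-1)$, a $p$-adic unit with $|\GL_2(\F_p)|=pw$. Define
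\[\varepsilon\colon B^0(BA)\to\pi_0B,\qquad\varepsilon(f)=w^{-1}\int_Ae_2f.\]
By \eqref{char} we have $\int_Ae_2=w$ in $\pi_0R\subseteq\pi_0E$, so $\varepsilon(1)=1$. The following lemma says that, after multiplying by $e_2$, invariant classes become scalars.

\begin{lemma}\label{l:scalar}
If $f\in B^0(BA)$ is invariant under $\GL_2(\F_p)$, then $e_2f=e_2\,\varepsilon(f)$.
\end{lemma}

\begin{proof}
Let $G=A\times A$, with projections $\mathrm{pr}_1,\mathrm{pr}_2$. For $\gamma\in\GL_2(\F_p)$, let $i_\gamma\colon A\to G$ be the inclusion $a\mapsto(\gamma a,a)$. Let $D\cong\F_{p^2}^\times$ be a nonsplit torus in $\GL_2(\F_p)$; it acts simply transitively on $A\setminus0$. In the Burnside ring of $G$, consider
\[b=\mathrm{pr}_1^*e_2\cdot\mathrm{pr}_2^*e_2-\sum_{\gamma\in\GL_2(\F_p)}i_{\gamma!}(1)+(p-1)\sum_{\gamma\in D}i_{\gamma!}(p-e_2).\]
The three terms have the following marks at subgroups $H$ of rank at most $2$.
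\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$H$&first&second&third\\
\hline
trivial&$0$&$-p^3w$&$p^3w$\\
generated by $(a,a')$ with $a\neq0$ and $a'\neq0$&$0$&$-p^3(p-1)$&$p^3(p-1)$\\
the image of some $i_\gamma$&$p^2$&$-p^2$&$0$\\
any other&$0$&$0$&$0$\\
\hline
\end{tabular}
\end{center}
So all these marks of $b$ vanish.

We claim that $b=0$ in $R^0(BG)$. In the basis of orbits, the coefficient of $[G/G]$ in $b$ is $p^2$, and the coefficient of $[G/H]$ is divisible by $p$ for each $H$ of rank $3$. Subtract $p$ times the pullback of $e_3$ along a surjection $G\to A_3$. This removes $[G/G]$ and keeps the rank $3$ coefficients divisible by $p$. Now remove the rank $3$ orbits by subtracting multiples of the elements induced from $e_3$ on the subgroups of rank $3$.

All the subtracted elements have zero marks in ranks at most $2$. What remains is a combination of orbits $[G/H]$ with $H$ of rank at most $2$, whose marks vanish at all such subgroups. It is therefore zero. The claim follows from Proposition~\ref{p:e3}.

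By base change and linearity of pushforwards, and using $\gamma^*f=f$,
\[0=\mathrm{pr}_{2!}(b\cdot\mathrm{pr}_1^*f)=e_2\int_Ae_2f-pwf+w(p-e_2)f=w\big(e_2\,\varepsilon(f)-e_2f\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
We have $\Psi=\varepsilon\circ P_A$. The operation $P_A$ is the restriction of the total power operation along the regular representation $A\to\Sigma_{p^2}$. It is multiplicative and preserves $1$, so $\Psi(1)=1$.

As $A$ acts transitively, $P_A(x+y)-P_A(x)-P_A(y)$ is a sum of transfers from proper subgroups of $A$; see \cite[Ch.VIII]{BMMS}. These are killed by $e_2$, so $\Psi$ is additive.

Automorphisms of $A$ are induced by conjugations in $\Sigma_{p^2}$, so $P_A(x)$ is $\GL_2(\F_p)$-invariant. Lemma~\ref{l:scalar} gives
\begin{equation}\label{key}
e_2P_A(x)=e_2\Psi(x).
\end{equation}
Hence $\Psi(xy)=w^{-1}\int_Ae_2P_A(x)P_A(y)=\Psi(x)\,w^{-1}\int_Ae_2P_A(y)=\Psi(x)\Psi(y)$.
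\end{proof}

The formula for $\Psi$ does not mention the $R$-algebra structure. So $\Psi$ commutes with all maps of $\E_\infty$-rings, whether or not they are $R$-linear.

\subsection{Proof of Theorem~\ref{B}}\label{s:B}

It remains to prove part 3. For a $K(1)$-local $\E_\infty$-ring $B$, define the Frobenius operation on $\pi_0B$ by
\[F(x)=\frac1{p-1}\int_Ce_1P_C(x),\]
now using the $K(1)$-local pushforward. It is natural in $B$, and it is additive for the same reason as $\Psi$.

\begin{lemma}\label{l:F}
For a finite complex $X$, the operation $F$ acts on $\KO\ps{q}_p^0(X)$ by
\[\sum a_nq^n\mapsto\sum\psi^p(a_n)q^{pn}.\]
\end{lemma}

\begin{proof}
We may work modulo a power of $q$, where the sums are finite. As $q$ comes from $\Sigma^\infty_+\mathbf N$, we have $P_C(aq^n)=P_C(a)q^{pn}$. It therefore suffices to see that $F=\psi^p$ on $\KO_p^0(X)$. By additivity we need only treat the universal bundle $\xi$ on $BO(r)$, where $\KO_p^0$ injects into $\KU_p^0$. There $P_C(\xi)=\xi^{\otimes p}$. By \eqref{char}, $F(\xi)$ is the average of the character of $\xi^{\otimes p}$ over the generators of $C$. This is $\psi^p(\xi)$ by \cite{Ati}.
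\end{proof}

To compare $\Psi$ with $F$ we use the Tate-valued Frobenius $R\to R^{tC}$. This is a map of $\E_\infty$-rings, and on underlying spaces it is the power operation $P_C$ followed by the canonical map $R^{BC}\to R^{tC}$; see \cite[\S IV.1]{NS}. Put $\widetilde R=L_{K(1)}R^{tC}$. We obtain three maps of $\E_\infty$-rings
\[c\colon R^{BC}\to\widetilde R,\qquad\iota\colon R_1\to\widetilde R,\qquad\varphi\colon R_1\to\widetilde R,\]
induced by the canonical map, the unit and the Tate-valued Frobenius.

\begin{lemma}\label{l:compare}
Let $X$ be a finite complex and $x\in R^0(X)$. Omitting the map $R\to R_1$ from the notation, we have $\iota\Psi(x)=\varphi F(x)$ in $\widetilde R^0(X)$.
\end{lemma}

\begin{proof}
Write $A=C\times C'$, so that $P_A=P_{C'}\circ P_C$. The map $c$ induces $c\colon R^{BA}\to\widetilde R^{BC'}$. Since $c$ is a map of $\E_\infty$-rings,
\[c(P_Ax)=P_{C'}(cP_Cx)=P_{C'}(\varphi x).\]
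If $H\leq A$ does not contain $C$, then $C$ acts freely on $A/H$. In that case $(R\otimes A/H_+)^{tC}=0$, and so $c[A/H]=0$. Hence $c(e_2)=p-[C'/1]=e_1$. Applying $c$ to \eqref{key} gives
\[e_1P_{C'}(\varphi x)=e_1\cdot\iota\Psi(x).\]
Now apply the $K(1)$-local pushforward $\int_{C'}$. We have $\int_{C'}e_1=p-1$ in $\KU_p$, hence modulo torsion in the $K(1)$-local sphere, and hence in $\pi_0R_1$. This gives $F(\varphi x)=\iota\Psi(x)$. Finally $F$ commutes with $\varphi$.
\end{proof}

\begin{lemma}\label{l:U}
There are maps of spectra $\tau\colon\widetilde R\to R_1$ and $U\colon T_1\to T_1$ such that:
\begin{enumerate}
\item $\tau\iota\simeq\mathrm{id}$;
\item the map $T_1\to R_1$ intertwines $U$ with $\tau\varphi$;
\item the map $T_1\to\KO\ps{q}_p$ intertwines $U$ with the $\KO$-linear map $\sum a_nq^n\mapsto\sum a_{pn}q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $L_{K(1)}$ to the cofibre sequence $R_{hC}\to R^{BC}\to R^{tC}$. The composite
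\[L_{K(1)}(R_{hC})\to L_{K(1)}(R^{BC})\to R_1^{BC}\]
is the $K(1)$-local norm equivalence. Hence $L_{K(1)}(R^{BC})\simeq R_1^{BC}\times\widetilde R$. Let $\tau$ be $(p-1)^{-1}$ times the restriction to $\widetilde R$ of the $K(1)$-localisation of $\int_C\colon R^{BC}\to R$. This is an $R_1$-linear map.

These constructions are natural for $R\to E$. By (F4) we may therefore calculate them rationally with $E$ in place of $R$. Over $\pi_0L_{K(1)}E$ the curve $\EE$ is ordinary. The product decomposition above separates its canonical subgroup $H_0\subset\EE[p]$ from the $p^2-p$ remaining points $P$. By \eqref{char}, $\tau$ takes the average of a function over these points. So $\tau(1)=1$, which proves 1.

By \cite{And95,AHS}, the operation $P_C$ on $E$-theory is given, at a point $P$ of order $p$, by the quotient of the formal group by $\langle P\rangle$. By the Serre--Tate theorem, it sends a modular form $f$ of weight $n$ to $\pi^*f(\EE/\langle P\rangle)$. Here $\pi\colon\EE\to\EE/\langle P\rangle$ is the quotient isogeny, acting on $\omega^n$ by pullback. For $f\in\pi_{2n}\tmf\otimes\Q$ we obtain
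\[\tau\varphi(f)=\frac1p\sum_{H\neq H_0}\pi^*f(\EE/H),\]
the sum being over the subgroups of order $p$. This is the formula for Atkin's operator. It defines a $p$-adic modular form on the whole ordinary locus, holomorphic at the cusp, and it acts on $q$-expansions by $\sum a_nq^n\mapsto\sum a_{pn}q^n$; see \cite[\S3.11]{Kat}.

Consequently the composite $T_1\to R_1\xrightarrow{\tau\varphi}R_1\to Q$ vanishes on $\pi_*\tmf\otimes\Q$. It is null by Lemma~\ref{l:K1}(2), so a map $U$ satisfying 2 exists. The two maps $T_1\to\KO\ps{q}_p$ in 3 agree on $\pi_*\tmf\otimes\Q$, so they are homotopic by Lemma~\ref{l:K1}(2) again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
Let $x\in T^0(X)$, with images $x_1\in T_1^0(X)$ and $x_2\in R^0(X)$. By Lemmas~\ref{l:compare} and~\ref{l:U}, the classes $\Psi(x_2)$ and $UF(x_1)$ have the same image in $R_1^0(X)$. By the first square of \eqref{squares}, both come from a class $y\in T^0(X)$. Thus $\Psi$ preserves the subring $T^0(X)\subseteq R^0(X)$, and $\Psi(x)=y$.

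The $q$-expansion of $y$ is that of $UF(x_1)$. If $x$ has $q$-expansion $\sum a_nq^n$, then Lemmas~\ref{l:F} and~\ref{l:U}(3) show that this is $\sum\psi^p(a_n)q^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}\label{s:A}

For $u\in\Z_p^\times$, Davies constructs a map of $\E_\infty$-rings $\psi^u\colon\Tmf_p\to\Tmf_p$ that is compatible with the stable Adams operations on $\TMF_p$ and on $\KO\ps{q}_p$. For an integer $k$ prime to $p$, the map $\psi^k$ is the $p$-completion of his operation on $\Tmf[\frac1k]$; see \cite[Ths.A--B]{Dav21}. On $\TMF_p$ one has $\psi^u\psi^v\simeq\psi^{uv}$ and $\psi^{\pm1}\simeq\mathrm{id}$; see \cite[\S6.4]{Dav20}.

\begin{mydef}
Let $X$ be a finite complex. For $k=p^nu$ with $u\in\Z_p^\times$, define $\psi^k=\Psi^n\circ\psi^u$ on $\Tmf_p^0(X)$. Define $\psi^0$ to be the composite $\Tmf_p^0(X)\to H^0(X;\Z_p)\to\Tmf_p^0(X)$ of restriction to the points of $X$ and pullback along $X\to\pi_0X$.
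\end{mydef}

\begin{cor}\label{c:padic}
For $k\in\Z_p$ and finite $X$, the maps $\psi^k$ are natural ring endomorphisms of $\Tmf_p^0(X)$ which satisfy parts 1 and 2 of Theorem~\ref{A}. Rationally, $\psi^k$ acts as $k^n$ on $H^{2n}(X;\pi_{2n}\tmf\otimes\Q_p)$.
\end{cor}

\begin{proof}
They are ring maps with the stated effect on $q$-expansions by Theorem~\ref{B}. The relations among the $\psi^u$ hold on $\TMF_p^0(X)$, and hence on $\Tmf_p^0(X)$ by Proposition~\ref{p:cusp}. Each $\psi^u$ induces an $\E_\infty$-endomorphism of $R^X$, so it commutes with $\Psi$. The relations involving $\psi^0$ follow from naturality, since every $\psi^k$ is the identity on $\pi_0\Tmf_p=\Z_p$.

The $q$-expansion map is rationally injective on homotopy groups in nonnegative degrees, and hence on $\Tmf_p^0(X)\otimes\Q$. The classical $\psi^k$ acts as $k^n$ on $H^{2n}(X;\pi_{2n}\KO\otimes\Q_p)$. The last claim follows.
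\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
First let $X$ be finite, and put $M=\Tmf^0(X)$. This group is finitely generated, so $\Tmf_p^0(X)=M\otimes\Z_p$ and
\[M=(M\otimes\widehat\Z)\times_{M\otimes\widehat\Z\otimes\Q}(M\otimes\Q).\]
Let $\psi^k$ act on $M\otimes\widehat\Z$ by the operations of Corollary~\ref{c:padic}, and on $M\otimes\Q$ by $k^n$ in cohomological degree $2n$. By that corollary the two actions are compatible. They therefore define a natural ring endomorphism of $M$.

The groups $M$, $\KO^0(X)$ and $\Tmf[\frac1k]^0(X)$ inject into the products of their $p$-completions. So parts 1 and 2 follow from Corollary~\ref{c:padic}, and part 3 follows from the definition of $\psi^k$ at the primes not dividing $k$.

To pass to all spaces, let $Y=\Omega^\infty\tmf$. Each component of $Y$ or $Y\times Y$ has a CW structure with finite skeleta, and has rational cohomology in even degrees only. If $Z$ is an even-dimensional skeleton, then $W^{-1}(Z)$ is finite for $W=\tmf$, $\tmf[\frac1k]$ and $\KO$. By the Milnor sequence, $W^0(Y)$ and $W^0(Y\times Y)$ are the limits of their values on finite subcomplexes.

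Our operation on finite complexes is thus represented by a unique homotopy class of maps $Y\to Y$. Additivity, multiplicativity and parts 1--3 are equalities in these groups, so they hold for all spaces.
\end{proof}

\section{Calculations}\label{s:calc}

We now prove Theorem~\ref{C}. Its first sentence holds by the construction in \S\ref{s:A}. Both remaining parts come from the Hasse invariant: \S\ref{s:unstable} uses it at one prime, and \S\ref{s:class} uses it at almost all primes.

\subsection{The operations are not stable}\label{s:unstable}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
Suppose that $g\colon\tmf\to\tmf_p$ is such a map. Compose it with the constant term map $\tmf_p\to\KO_p$ and extend $\KO$-linearly. We obtain a homomorphism $\lambda\colon\V\to\Z_p$, which is automatically $p$-adically continuous. If $f$ is a $p$-integral modular form of weight $n$ with constant term $1$, regarded as an element of $\V$, then $\lambda(f)=k^n$.

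Let $f$ be the Eisenstein series $E_{p-1}$ if $p\geq5$, and $c_4$ otherwise. Modulo $p$ this is a power of the Hasse invariant, so $f\equiv1$ in $\V/p$. Hence $f^{p^m}\to1$ in $\V$ as $m\to\infty$. But $\lambda(f^{p^m})\to0$ because $p$ divides $k$, whereas $\lambda(1)=1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}\label{s:class}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Evaluating on spheres, $\phi$ gives an endomorphism of $\pi_*\tmf$. It is a ring map, as one sees by pulling back along $S^m\times S^n\to S^{m+n}$. Modulo torsion, the groups $\pi_8\tmf$ and $\pi_{12}\tmf$ are infinite cyclic. So rationally $\phi(c_4)=ac_4$ and $\phi(c_6)=bc_6$ for some integers $a$ and $b$.

These integers determine $\phi$ on $\Tmf^0(X)\otimes\Q$ for every finite $X$. Indeed, an additive operation is given rationally by primitive cohomology classes of $\Omega^\infty\tmf$. The rational cohomology of the identity component is polynomial on primitive generators dual to the homotopy groups, so primitive classes are detected on spheres. It remains to show that $(a,b)=(k^4,k^6)$ for some $k\geq0$, which is then unique. If $a=b=0$, take $k=0$. Assume otherwise.

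Let $p\geq5$ and $n\in\{4,6\}$, and let $X$ be the cone on $\alpha_1\colon S^{2n+2p-3}\to S^{2n}$. The $e$-invariant of $\alpha_1$ is $v_1/p$ up to a unit, and $v_1\equiv E_{p-1}$ modulo $p$. So for some $p$-local unit $t$, the reduced part of $\Tmf^0(X)_{(p)}$ is the lattice of pairs $(f,g)$ of rational modular forms of weights $n$ and $n+p-1$ such that
\[f\quad\text{and}\quad g-\tfrac tpE_{p-1}f\quad\text{are $p$-integral.}\]
The map $(f,g)\mapsto(\phi f,\phi g)$ preserves this lattice. For $f=c_4$ and $f=c_6$ this gives
\[\phi(f)\big(\phi(E_{p-1})-E_{p-1}\big)=0\quad\text{in }\F_p[c_4,c_6].\]
For almost all $p$, one of $a$ and $b$ is a unit modulo $p$. For these primes $\phi$ fixes the Hasse invariant.

The Hasse invariant of $y^2=x^3+a_4x+a_6$ is the coefficient of $x^{p-1}$ in $(x^3+a_4x+a_6)^{(p-1)/2}$. Each monomial $a_4^ia_6^l$ with $4i+6l=p-1$ occurs in it with a multinomial coefficient of $\frac{p-1}2$, which is nonzero modulo $p$. As $a_4$ and $a_6$ are unit multiples of $c_4$ and $c_6$, we conclude that
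\[a^ib^l\equiv1\pmod p\qquad\text{whenever }4i+6l=p-1.\]
For large $p$ there is such a pair with $i\geq1$ and $l\geq2$, and then $(i+3,l-2)$ is another. Hence $a^3\equiv b^2\not\equiv0$ modulo $p$ for almost all $p$. So $a=\mu^2$ and $b=\mu^3$ for a nonzero integer $\mu$. The displayed congruence now says that $\mu^{(p-1)/2}\equiv1$ modulo $p$ for almost all $p$. An integer that is a quadratic residue modulo almost every prime is a square, so $\mu=k^2$ for some $k>0$.
\end{proof}

\end{document}
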